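\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\EF}{\mathrm{EFin}}
\newcommand{\Isosh}{\underline{\mathrm{Iso}}}
\newcommand{\Autsh}{\underline{\mathrm{Aut}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
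\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\arr}{\longrightarrow}

\begin{document}

\title[Essentially finite vector bundles via the frame bundle]
{Essentially Finite Vector Bundles on Normal Stacks via Functions on the Frame Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonini and Zhang proved that, on a connected, normal and strongly pseudo-proper algebraic stack of finite type over a field, the essentially finite vector bundles are those trivialized by some surjection $f$ with $f_*\sO$ coherent. We give a short proof, the same in all characteristics, in which the finite monodromy is read off from the ring of global functions on the frame bundle. The proof also shows that pseudo-properness suffices.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and $X$ a proper, connected and reduced $k$-scheme with a rational point. By a theorem of M.~Nori \cite{Nori}, the essentially finite vector bundles on $X$ (see \ref{def:ef}) are the ones associated with torsors under finite group schemes. In particular each of them becomes free on a finite cover.

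A strong converse was found by I.~Biswas and J.~P.~dos Santos \cite{BDS,BDS2}: on a smooth projective variety over an algebraically closed field, a vector bundle trivialized by any proper surjection is essentially finite. M.~Antei and V.~Mehta \cite{AM} weakened smoothness to normality, and F.~Tonini and L.~Zhang \cite{TZ3} extended the result to stacks over an arbitrary field. The purpose of this note is to simplify the proof of this last theorem.

An algebraic stack $\sX$ of finite type over $k$ is called \emph{pseudo-proper} if $\dim_k\Hl^0(\sX,E)<\infty$ for every vector bundle $E$, and \emph{strongly pseudo-proper} if the same holds for every coherent sheaf. For strongly pseudo-proper stacks the following statement is \cite[Theorem I]{TZ3}.

\begin{mainthm}\label{thm:I}
Let $V$ be a vector bundle on a connected, normal and pseudo-proper algebraic stack $\sX$ of finite type over $k$. The following conditions are equivalent:
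\begin{enumerate}
\item $V$ is essentially finite;
\item there is a surjective morphism of algebraic stacks $f\colon\sY\arr\sX$ for which $f_*\sO_\sY$ is coherent and $f^*V$ is free.
\end{enumerate}
For $(2)\Rightarrow(1)$, pseudo-properness can be replaced by the condition $\dim_k\Hl^0(\sO_\sX)<\infty$.
\end{mainthm}

Here is the idea. We may take $f$ finite and $\sY$ integral, and then $\ell=\Hl^0(\sO_\sY)$ is a field. Let $\sP$ be the frame bundle of $V$, a torsor under $G=\GL_r$. A trivialization of $f^*V$ gives a finite surjection $\sY\times G\arr\sP$. Because $\sP$ is normal, this map stays finite and surjective when we pass to spectra of global functions:
\[
G_\ell\arr S=\Spec\Hl^0(\sO_\sP).
\]
So $V$ comes from the stack $[S/G]$, which has a finite cover by the point $\Spec\ell$, and this makes $V$ essentially finite. For instance, if $k$ is algebraically closed and $V$ is a line bundle, then $\Hl^0(\sO_\sP)$ is a subring $k[t^{\pm m}]$ of $k[t^{\pm1}]$ and $[S/G]=\sB\mu_m$, whether or not the characteristic divides $m$.

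The proof in \cite{TZ3} first makes $f$ generically \'etale by a Frobenius twist, and shows that essential finiteness descends along Frobenius. It then builds an $S_n$-closure of the cover by normalization, applies the case of torsors on the quotient stack by $S_n$, and descends the conclusion to $\sX$. None of these steps occurs here, and our proof of $(2)\Rightarrow(1)$ uses neither Tannakian duality nor the Nori fundamental gerbe. The implication $(1)\Rightarrow(2)$ is Nori's theorem in the form given by N.~Borne and A.~Vistoli \cite{BV}, which we quote just as \cite{TZ3} does.

The division into a Galois part and an inseparable part also underlies \cite{AM} and the recent analogue for isocrystals due to A.~Langer and L.~Zhang \cite{LZ}. Flat covers of stacks which need not be normal are treated in \cite[Corollary I]{TZ2}, in positive characteristic, by means of $F$-divided sheaves. For normal schemes over an algebraically closed field of characteristic $0$, I.~Biswas and P.~O'Sullivan \cite{BO} study proper pullbacks of principal bundles through minimal reductive structure groups. Their results already replace properness of the base by a hypothesis on global functions.

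The same construction recovers the second theorem of \cite{TZ3}, with a bound on the degree.

\begin{mainthm}\label{thm:II}
Let $\sX$ be as in Theorem \ref{thm:I} and strongly pseudo-proper, and let $L$ be the field $\Hl^0(\sO_\sX)$. Fix a surjective morphism of algebraic stacks $f\colon\sY\arr\sX$ with $f_*\sO_\sY$ coherent, and let $\Vect(\sX)_f$ be the category of vector bundles $V$ on $\sX$ with $f^*V$ free.
\begin{enumerate}
\item If $\Spec(f_*\sO_\sY)$ is reduced, the category $\Vect(\sX)_f$ is Tannakian over $L$.
\item If $\Spec(f_*\sO_\sY)\arr\sX$ is generically \'etale of degree $n$, the Tannakian subcategory of $\EF(\sX)$ generated by $\Vect(\sX)_f$ corresponds to a finite \'etale gerbe over $L$, whose automorphism groups have order at most $n$.
\end{enumerate}
\end{mainthm}

\section*{Acknowledgement}
Several ingredients are borrowed. The reduction to finite $f$ is taken from \cite{TZ3}. Lemma \ref{lem:integral} globalizes the classical fact that minimal polynomials of integral elements have coefficients in a normal base ring (compare \cite[Proposition 5.15]{AtM}). Lemma \ref{lem:point} is Nori's argument with the regular representation (compare \cite[Proposition 7.8]{BV}). Global functions on torsors under finite group schemes are used in \cite[Chapter II, Proposition 3]{Nori}, and quotients of affine schemes by $\GL_r$ with finite stabilizers are used to study finite bundles in \cite[Section 7]{BV}.

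\section{Preliminaries}

Products without a subscript are taken over the field $k$. Algebraic stacks of finite type over $k$ are understood to be quasi-separated. Such a stack is \emph{integral} if it is reduced and irreducible, which is the case if it is connected and normal.

\begin{defn}\label{def:ef}\cite[Definition 7.7]{BV}
A vector bundle $E$ on $\sX$ is \emph{finite} if $p_1(E)\simeq p_2(E)$ for two distinct polynomials $p_1,p_2\in\mathbb N[t]$, evaluated using direct sums and tensor products. The kernels of maps between finite bundles are called \emph{essentially finite}. They form a full subcategory $\EF(\sX)$ of the category $\Vect(\sX)$ of vector bundles.
\end{defn}

\begin{rmk}\label{rmk:nori}
The following result is not used in the implication $(2)\Rightarrow(1)$ of Theorem \ref{thm:I}. Let $\sX$ be reduced, pseudo-proper and of finite type over $k$, with $\Hl^0(\sO_\sX)=k$. By \cite[Theorem 4.4]{TZ1} and \cite[Theorems 5.7 and 7.9]{BV} there is a map $\sX\arr\Pi$ to a profinite gerbe over $k$ such that:
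\begin{itemize}
\item every map from $\sX$ to a finite stack (one presented by a flat groupoid of finite $k$-schemes) factors through $\Pi$;
\item pullback is an equivalence $\Vect(\Pi)\arr\EF(\sX)$.
\end{itemize}
In particular every essentially finite bundle on $\sX$ is pulled back from a finite gerbe.
\end{rmk}

\begin{rmk}\label{rmk:aff}
If $\sZ$ is an algebraic stack of finite type over $k$ and $C$ is a $k$-algebra, then
\[
\Hl^0(\sO_{\sZ\times\Spec C})=\Hl^0(\sO_\sZ)\otimes_kC
\]
by flat base change. Hence an action of an affine group scheme $G$ on $\sZ$ induces an action on $\Spec\Hl^0(\sO_\sZ)$. This action is functorial in $\sZ$ and makes $\sZ\arr\Spec\Hl^0(\sO_\sZ)$ equivariant.
\end{rmk}

The first lemma is where normality does its work.

\begin{lem}\label{lem:integral}
Let $u\colon\sQ\arr\sP$ be a finite surjective morphism of integral algebraic stacks of finite type over $k$, with $\sP$ normal. Then $\Hl^0(\sO_\sP)\arr\Hl^0(\sO_\sQ)$ is injective and integral.
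\end{lem}

\begin{proof}
The map is injective because $u$ is surjective and $\sP$ is reduced. Let $b\in\Hl^0(\sO_\sQ)$. By a chart we mean a smooth map $\Spec A\arr\sP$ where $A$ is a domain, necessarily normal. Given a chart, let $K$ be the fraction field of $A$, write $\Spec B=\Spec A\times_\sP\sQ$, and let $\mu_A\in K[t]$ be the minimal polynomial of $b$ in the finite $K$-algebra $B\otimes_AK$. Since $B$ is finite over $A$, the polynomial $\mu_A$ divides a monic polynomial with coefficients in $A$. So its roots, and therefore its coefficients, are integral over $A$. Thus $\mu_A\in A[t]$.

A smooth map between charts induces an extension of their fraction fields, and minimal polynomials are unchanged by extension of the base field. So the $\mu_A$ glue to a polynomial $\mu_b\in\Hl^0(\sO_\sP)[t]$, which is monic because $\sP$ is connected. On any chart $\mu_b(b)$ is zero in $B[1/a]$ for some nonzero $a\in A$. The scheme $\Spec B[1/a]$ is smooth over $\sQ$, and is nonempty because $u$ is surjective. Hence $\mu_b(b)$ vanishes on a nonempty open substack of the integral stack $\sQ$, and $\mu_b(b)=0$.
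\end{proof}

The second lemma produces essentially finite bundles straight from the definition.

\begin{lem}\label{lem:point}
Let $\Gamma$ be a reduced algebraic stack of finite type over $k$ with a finite surjective map $q\colon\Spec\ell\arr\Gamma$, where $\ell$ is a field. Then $q$ is flat, and $\lambda^*W$ is essentially finite for every $W\in\Vect(\Gamma)$ and every morphism of algebraic stacks $\lambda\colon\sX\arr\Gamma$.
\end{lem}

\begin{proof}
Since $\Gamma$ is reduced and has only one point, $q$ is flat by generic flatness. So $E=q_*\sO_{\Spec\ell}$ is a vector bundle of some rank $d>0$. For every $M\in\Vect(\Gamma)$ the projection formula gives
\[
M\otimes E\simeq q_*q^*M\simeq E^{\oplus\rk M}.
\]
Hence $N=M\otimes E$ satisfies $N^{\otimes2}\simeq N^{\oplus d\rk M}$, and $\lambda^*N$ is finite. Now put $V=\lambda^*W$ and $\sA=\lambda^*E$. As $\sA$ is a faithfully flat $\sO_\sX$-algebra, the descent sequence
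\[
0\arr V\arr V\otimes\sA\arr V\otimes\sA\otimes\sA
\]
is exact. Its last two terms are finite, by the cases $M=W$ and $M=W\otimes E$.
\end{proof}

\section{Theorems \ref{thm:I} and \ref{thm:II}}

\begin{proof}[Proof of Theorem \ref{thm:I}]
$(1)\Rightarrow(2)$. The ring $\Hl^0(\sO_\sX)$ is a finite field extension of $k$, and we may assume that it is $k$. By \ref{rmk:nori} the bundle $V$ is pulled back from a finite gerbe $\Delta$. Any map $\Spec k'\arr\Delta$ with $k'/k$ a finite field extension is finite and surjective, and its base change to $\sX$ trivializes $V$.

\smallskip
$(2)\Rightarrow(1)$. Instead of pseudo-properness we assume only that $\dim_k\Hl^0(\sO_\sX)<\infty$. Put $r=\rk V$ and $G=\GL_{r,k}$, and let $\sP=\Isosh_\sX(\sO_\sX^r,V)$ be the $G$-torsor of frames of $V$.

A trivialization of $f^*V$ is an $\sX$-morphism $\sY\arr\sP$. As $\sP$ is affine over $\sX$, such a morphism factors through $\Spec(f_*\sO_\sY)$, which is finite and surjective over $\sX$. So we may assume that $f$ is finite. Since $\sX$ is irreducible, some irreducible component of $\sY$ maps onto it. Replacing $\sY$ by this component, with its reduced structure, we may also assume that $\sY$ is integral. By \ref{lem:integral} the domain $\ell=\Hl^0(\sO_\sY)$ is integral over $k$, so it is a field. It is finite over $k$, because $\sY$ has a point with values in a finite extension of $k$.

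The trivialization identifies $\sY\times_\sX\sP$ with $\sY\times G$, so the base change of $f$ is a finite, surjective and $G$-equivariant map
\[
u\colon\sY\times G\arr\sP.
\]
The source is integral, being open in an affine space over $\sY$. The target is normal, being smooth over $\sX$, and it is irreducible because $u$ is surjective. By \ref{lem:integral} and \ref{rmk:aff},
\[
R=\Hl^0(\sO_\sP)\ \subseteq\ \Hl^0(\sO_{\sY\times G})=\ell[G]
\]
is an integral extension of domains, where $\ell[G]$ is the coordinate ring of $G_\ell=\Spec\ell\times G$. The $k$-algebra $\ell[G]$ is finitely generated. It is therefore finite over $R$, and $R$ is finitely generated over $k$ by the Artin--Tate lemma \cite[Proposition 7.8]{AtM}. Thus $S=\Spec R$ is an integral scheme of finite type over $k$, and $v\colon G_\ell\arr S$ is finite and surjective.

By \ref{rmk:aff} the group $G$ acts on $S$, and both $v$ and $\sP\arr S$ are equivariant. Setting $\Gamma=[S/G]$, we obtain two $2$-Cartesian squares whose vertical maps are $G$-torsors:
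\[
\xymatrix{
G_\ell\ar[r]^-v\ar[d] & S\ar[d] & \sP\ar[l]\ar[d]\\
\Spec\ell\ar[r]^-q & \Gamma & \sX\ar[l]_-\lambda
}
\]
The stack $\Gamma$ is reduced and of finite type over $k$, because $S$ is. The left square shows that $q$ is finite and surjective. The right square shows that $V\simeq\lambda^*W$, where $W$ is the vector bundle on $\Gamma$ with frame bundle $S$. By \ref{lem:point}, $V$ is essentially finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
We may assume that $L=k$. As we saw above, replacing $\sY$ by $\Spec(f_*\sO_\sY)$ does not change $\Vect(\sX)_f$, so we may also assume that $f$ is finite.

(1) Let $\sY_i$ be the connected components of $\sY$. Each $\Hl^0(\sO_{\sY_i})$ is a reduced finite $k$-algebra without nontrivial idempotents, hence a field. If $\phi$ is a morphism in $\Vect(\sX)_f$, its pullback to $\sY_i$ is a matrix over this field. So the rank of $\phi$ is constant on each of the finitely many closed sets $f(\sY_i)$, and therefore on the connected stack $\sX$. Since $\sX$ is reduced, the kernel, image and cokernel of $\phi$ are vector bundles, and their formation commutes with pullback. On each $\sY_i$ they become free, of rank independent of $i$, so they belong to $\Vect(\sX)_f$. Thus $\Vect(\sX)_f$ is abelian, and restriction to any point of $\sX$ with values in a field is exact and faithful. The category is also closed under tensor products and duals, and its unit has endomorphism ring $k$. Hence it is Tannakian.

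(2) Take $V\in\Vect(\sX)_f$ and use the notation of the proof of $(2)\Rightarrow(1)$ above. The chosen component of $\sY$ is generically \'etale of degree at most $n$ over $\sX$. So the algebras $B\otimes_AK$ attached to $u$ in the proof of \ref{lem:integral} are \'etale of degree at most $n$. Consequently, for every $b\in\ell[G]$, the polynomial $\mu_b\in R[t]$ has degree at most $n$ and nonzero discriminant. Let $F$ be the fraction field of $R$. Every element of the field $\ell[G]\otimes_RF$ is then separable of degree at most $n$ over $F$. By the primitive element theorem, $v$ is generically \'etale of degree at most $n$. Since $\Gamma$ has only one point, $q$ is \'etale of degree at most $n$. For a geometric point $\xi$ of $\Gamma$, the group scheme $\Autsh(\xi)$ acts freely on the nonempty fiber of $q$ over $\xi$, so it is \'etale of order at most $n$.

Fix a geometric point $x$ of $\sX$, and let $\pi$ be the automorphism group scheme of its image in the gerbe $\Pi$ of \ref{rmk:nori}. Write $\pi_V$ for the image of $\pi$ in $\GL(x^*V)$. The finite flat cover $q$ shows that $\Gamma$ is a finite stack, so $\lambda$ factors through $\Pi$. Hence $\pi$ acts on $x^*V$ through $\Autsh(\lambda(x))$, and $\pi_V$ is \'etale of order at most $n$.

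Now choose $V\in\Vect(\sX)_f$ with $\pi_V$ of maximal order. For every $V'\in\Vect(\sX)_f$ the quotient map $\pi_{V\oplus V'}\arr\pi_V$ is an isomorphism, so $\pi$ acts on $x^*V'$ through $\pi_V$. Therefore $\pi_V$ is the automorphism group at $x$ of the gerbe of the subcategory generated by $\Vect(\sX)_f$, which proves the claim.
\end{proof}

\end{document}
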